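\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Construction}{Construction}[section]

\newcommand{\fl}[1]{\lfloor #1/2\rfloor}
\newcommand{\ce}[1]{\lceil #1/2\rceil}
\newcommand{\ep}{\varepsilon}
\newcommand{\pc}{\rightsquigarrow}
\newcommand{\lk}[1]{\xrightarrow{\,#1\,}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title{Graceful permutations with prescribed ends and their applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graceful permutation of order $n$ is an arrangement of $0,1,\ldots,n-1$ in which the absolute differences of consecutive entries are $1,2,\ldots,n-1$ in some order. We prove that for $n\geq2$, there is a graceful permutation of order $n$ with first entry $a$ and last entry $b$ if and only if $a-b\equiv\fl{n}\pmod 2$, $0<|a-b|\leq n/2$ and $(n-1)/2\leq a+b\leq 3(n-1)/2$. This confirms a conjecture made by Gvozdjak in 2004. The proof is constructive and needs no computer search. As a first application, we determine which label can be omitted by a graceful labeling of a cycle. As a second, we show that for $m\equiv1\pmod 4$ and $m\geq13$, every non-identity element of the dihedral group of order $2m$ is the first term of a sequencing.
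\end{abstract}

\section{Introduction}

All graphs in this paper have integers as vertices, and the {\em length} of an edge $\{x,y\}$ is $|x-y|$. For integers $p$ and $q$, the {\em interval} $[p,q]$ is the set of integers $z$ with $p\leq z\leq q$. We write $\Delta\Gamma$ for the multiset of edge lengths of a graph $\Gamma$.

Let $J$ be an interval of size $n\geq1$. A {\em graceful path} on $J$ is a path $\Gamma$ with vertex set $J$ and $\Delta\Gamma=[1,n-1]$. When $J=[0,n-1]$, the sequence of vertices of $\Gamma$ is a {\em graceful permutation} of order $n$. If its first entry is $a$ and its last entry is $b$, we call it an $(n;a,b)$-GP. Reversing an $(n;a,b)$-GP gives an $(n;b,a)$-GP, and the {\em reflection} $z\mapsto n-1-z$ gives an $(n;n-1-a,n-1-b)$-GP.

The ends of a graceful permutation satisfy the following known conditions (cf. \cite{Gvozdjak,Ollis}). We state them in a form that also covers cycles, and include the short proof.

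\begin{Lemma}\label{lem:nec}
Let $\Gamma$ be a graph on $[0,n-1]$ with $\Delta\Gamma=[1,n-1]$. Suppose that $\Gamma$ is a path with ends $a$ and $b$, or a cycle together with an isolated vertex $a=b$. Then
\begin{equation}\label{eq:adm}
a-b\equiv\fl{n}\pmod 2,\qquad |a-b|\leq \frac n2,\qquad \frac{n-1}{2}\leq a+b\leq\frac{3(n-1)}{2}.
\end{equation}
\end{Lemma}

\begin{proof}
The edge lengths have sum $n(n-1)/2$. Modulo $2$, this sum is congruent both to $\fl{n}$ and to $\sum_z z\deg(z)\equiv a+b$. Put $c=(n-1)/2$. Summing $|x-y|\leq|x-c|+|y-c|$ over all edges gives
$$n(n-1)/2\leq 2\lfloor n^2/4\rfloor-|a-c|-|b-c|,$$
that is, $|a-c|+|b-c|\leq\fl{n}$. Hence $|a-b|\leq\fl{n}$ and $|a+b-(n-1)|\leq\fl{n}$. When $n$ is even, the congruence makes the last inequality strict.
\end{proof}

Call a pair of integers $(a,b)$ {\em $n$-admissible} if it satisfies \eqref{eq:adm} and, when $n\geq2$, also $a\neq b$. The inequalities in \eqref{eq:adm} force $a,b\in[0,n-1]$. In his 2004 thesis on the Oberwolfach problem, Gvozdjak \cite{Gvozdjak} conjectured that an $(n;a,b)$-GP exists for every $n$-admissible pair $(a,b)$ (see also \cite[Section 5]{Ollis}).

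Graceful labelings were introduced by Rosa \cite{Rosa} to decompose complete graphs cyclically; a comprehensive survey is \cite{Gallian}. Graceful paths are building blocks for solutions of the Oberwolfach problem \cite{BDT,Gvozdjak}, for sequencings of groups and their subsets \cite{HOS,Isbell,Ollis}, and for partial results on the Buratti--Horak--Rosa conjecture \cite{OPPP}. In such constructions the path has to be joined to other pieces, so one needs to control its ends.

The problem with one prescribed end is solved: every element of $[0,n-1]$ is the first entry of a graceful permutation of order $n$ \cite{Cattell,FFG,Gvozdjak}. Cattell \cite{Cattell} also treated a prescribed label at an interior vertex. With two prescribed ends, the conjecture is known for small orders, and Ollis \cite{Ollis} used these cases to construct sequencings of dihedral groups. The closest general result is due to Abrham, who determined the ends of the graceful paths that alternate between small and large vertices. We quote it in the form given in \cite[Lemma 2.4]{BDT}.

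\begin{Theorem}\label{thm:Abrham}{\rm\cite{Abrham}}
Let $A$ and $B$ be nonempty intervals with $\max A<\min B$. In each of the following cases there is a path $\Gamma$ on $A\cup B$ with ends $x$ and $y$, alternating between $A$ and $B$, such that $\Delta\Gamma=[\min B-\max A,\ \max B-\min A]$:
\begin{enumerate}
\item[$(1)$] $|A|=|B|$, $x=\min A+i$ and $y=\min B+i$, where $0\leq i<|A|$;
\item[$(2)$] $|A|$ and $|B|$ differ by one, and $x,y$ are distinct elements of the larger interval that are symmetric about its midpoint.
\end{enumerate}
\end{Theorem}

With $A\cup B=[0,n-1]$, Theorem \ref{thm:Abrham} supplies $O(n)$ pairs, all on the boundary of the region \eqref{eq:adm}, whereas there are $n^2/4+O(n)$ admissible pairs. Our main result establishes the whole conjecture.

\begin{Theorem}\label{thm:main}
For every positive integer $n$, there exists an $(n;a,b)$-GP if and only if $(a,b)$ is $n$-admissible.
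\end{Theorem}

We describe a recursive construction in Section \ref{sec:rec} and use it to prove Theorem \ref{thm:main} in Section \ref{sec:cases}. Section \ref{sec:app} applies the result to graceful cycles (Theorem \ref{thm:cycle}) and to sequencings of dihedral groups (Theorem \ref{thm:dihedral}). Section \ref{sec:conc} mentions some problems that remain.

\section{Existence of graceful permutations with prescribed ends}

\subsection{A recursive construction}\label{sec:rec}

Let $J\subsetneq K$ be nonempty intervals. The set $K\setminus J$ consists of a {\em left part} below $J$ and a {\em right part} above $J$. We call it an {\em even layer} if the two parts have the same size, and an {\em odd layer} if their sizes differ by one. In particular, a layer may be a single vertex. A {\em layer path} is a path $\Gamma$ with vertex set $K\setminus J$ and $\Delta\Gamma=[|J|+1,|K|-1]$. Applying Theorem \ref{thm:Abrham} to the two parts gives the next lemma.

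\begin{Lemma}\label{lem:layer}
\begin{enumerate}
\item[$(1)$] Let $K\setminus J$ be an even layer with parts of size $k$. For every $z$ in the right part, there is a layer path with ends $z$ and $z-|J|-k$.
\item[$(2)$] In an odd layer, any two distinct elements of the larger part that are symmetric about its midpoint are the ends of a layer path. A layer with one vertex is itself a layer path.
\end{enumerate}
\end{Lemma}

\begin{Construction}\label{con}
Let $I_0\subset I_1\subset\cdots\subset I_t$ be nonempty intervals such that every $I_i\setminus I_{i-1}$ is a layer. Take a graceful path on $I_0$, a layer path on each of the $t$ layers, and $t$ further edges on $I_t$ of lengths $|I_0|,|I_1|,\ldots,|I_{t-1}|$. The resulting graph $\Gamma$ on $I_t$ satisfies $\Delta\Gamma=[1,|I_t|-1]$.
\end{Construction}

\begin{proof}
The $t+1$ paths use each length in $[1,|I_t|-1]\setminus\{|I_0|,\ldots,|I_{t-1}|\}$ exactly once.
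\end{proof}

We refer to the $t+1$ paths as {\em pieces} and to the $t$ further edges as {\em links}. Joining two pieces by one link is a standard device. It was used by Kl{\o}ve and by Aldred, \v{S}ir\'a\v{n} and \v{S}ir\'a\v{n} to count graceful permutations (see \cite{ASS} and \cite[Lemma 1]{Adamaszek}). Iterating it produces paths that visit the layers from the outside inwards. We shall also visit them in other orders, and the link of length $|I_i|$ need not be incident with the layer $I_{i+1}\setminus I_i$.

In displayed paths, $x\pc y$ denotes a piece with ends $x$ and $y$, and $x\lk{r}y$ denotes a link of length $r$. The {\em position} of $z$ in an interval $I$ is $z-\min I$. The ends of the innermost piece will usually have positions of one of the following two kinds.

\begin{Lemma}\label{lem:pairs}
\begin{enumerate}
\item[$(1)$] Let $r\geq1$, $x,y\geq0$ and $x+y=\fl{r}$. If $x\neq y$ or $r=1$, then $(x,y)$ is $r$-admissible.
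\item[$(2)$] Let $s\geq1$ and $0\leq i\leq d$. If $i=d$ or $\fl{s}+2i\neq d$, then $(\fl{s}+2i,d)$ is $(s+2d)$-admissible.
\end{enumerate}
\end{Lemma}

\begin{proof}
Every positive integer $r$ satisfies $(r-1)/2\leq\fl{r}\leq3(r-1)/2$, which gives (1). In (2), the difference of the entries has the parity of $\fl{s}+d$ and has absolute value at most $\fl{s}+d$. Their sum lies between $\fl{s}+d$ and $\fl{s}+3d\leq3(s+2d-1)/2$. Finally, if $i=d$, the entries coincide only when $s+2d=1$.
\end{proof}

\subsection{The three ranges of admissible pairs}\label{sec:cases}

Let $n\geq2$ and let $(a,b)$ be $n$-admissible. We first choose convenient parameters. Put $u=\min\{a,n-1-a\}$. Reversal and reflection preserve admissibility, so we may assume that $u\leq b\leq(n-1)/2$, and that $a<b$ if $b=(n-1)/2$. Then either $a=u<b$, in which case we put $\ep=0$, or $a=n-1-u>b$, in which case we put $\ep=1$. Define
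$$s=n-2b-\ep\geq1,\qquad h=b-u-1+\ep\geq0,$$
so that $n=s+2u+2h+2-\ep$.

\begin{Lemma}\label{lem:j}
We have $u=\fl{s}+2j$ for some integer $j\geq0$.
\end{Lemma}

\begin{proof}
If $\ep=0$, then $b-a=h+1$ and $\fl{n}=\fl{s}+u+h+1$, so $u\equiv\fl{s}\pmod 2$. Also $2u+h+1=a+b\geq\fl{n}$, so $u\geq\fl{s}$. If $\ep=1$, then $a-b=s+h$ and $\fl{n}=\ce{s}+u+h$. Thus $u-\fl{s}=\fl{n}-(a-b)$, which is even and nonnegative.
\end{proof}

After subtracting $b$ from every vertex, our task is to find a graceful path from $a^*$ to $0$ on $V$, where
$$V=[-(h+u+1-\ep),\ s+h+u],\qquad
a^*=\begin{cases}-(h+1)&\text{if }\ep=0,\\ s+h&\text{if }\ep=1.\end{cases}$$
For $0\leq d\leq h$ and $0\leq g\leq u$, let
$$J_d=[-d,\ s-1+d],\qquad K_g=[-(h+g+1-\ep),\ s+h+g].$$
Then $J_d\subsetneq K_g\subseteq K_u=V$, $|J_d|=s+2d$ and $|K_g|=s+2h+2g+2-\ep$.

\begin{Lemma}\label{lem:pieces}
\begin{enumerate}
\item[$(1)$] There is a layer path $a^*\pc s+d+g$ on $K_g\setminus J_d$, provided that
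\begin{equation}\label{eq:star}
\ep=0\quad\text{or}\quad g=0\quad\text{or}\quad d+g\neq h.
\end{equation}
\item[$(2)$] If $g<u$ and
\begin{equation}\label{eq:z}
s+h+g<z\leq s+h+u,
\end{equation}
then there is a layer path $z\pc z-|K_g|-u+g$ on $V\setminus K_g$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The right part of $K_g\setminus J_d$ is $[s+d,s+h+g]$, and it contains $s+d+g$. If $\ep=0$, the layer is even and $(s+d+g)-|J_d|-(h+g-d+1)=a^*$. If $\ep=1$, the layer is odd, the right part is the larger one, and $a^*=s+h$ and $s+d+g$ are symmetric in it. They are distinct unless $d+g=h$; in that case \eqref{eq:star} gives $g=0$, and the layer has one vertex. So (1) follows from Lemma \ref{lem:layer}. For (2), note that $V\setminus K_g$ is an even layer whose right part has size $u-g$ and is described by \eqref{eq:z}.
\end{proof}

In Lemmas \ref{lem:A}--\ref{lem:C} we make the following induction hypothesis:
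\begin{center}
(H)\quad an $(r;x,y)$-GP exists whenever $1\leq r<n$ and $(x,y)$ is $r$-admissible.
\end{center}

\begin{Lemma}\label{lem:A}
Assume {\rm(H)}. If $j\leq h$, then there exists an $(n;a,b)$-GP.
\end{Lemma}

\begin{proof}
For a suitable $d\in[j,h]$, we apply Construction \ref{con} to $J_d\subset V$ and use the path
$$a^*\pc s+d+u\lk{s+2d}u-d\pc0.$$
The first piece exists if \eqref{eq:star} holds with $g=u$. The ends of the second piece have positions $u=\fl{s}+2j$ and $d$ in $J_d$. By Lemma \ref{lem:pairs}(2) and (H), this piece exists if $d=j$ or $d\neq u$.

Thus $d=j$ works unless $\ep=1$, $u>0$ and $h=j+u$. In that situation take $d=h$ if $j>0$, and $d=1$ if $j=0$ and $u\geq2$. There remains the case $\ep=1$, $j=0$ and $h=u=1$. Here $s\in\{2,3\}$, so $(n;a,b)$ is $(7;5,2)$ or $(8;6,2)$. The required permutations are
$$(5,1,6,0,3,4,2)\quad\text{and}\quad(6,1,7,0,4,3,5,2).$$
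This completes the proof.
\end{proof}

\begin{Lemma}\label{lem:B}
Assume {\rm(H)}. If $j>h$ and $j\geq\ce{s}$, then there exists an $(n;a,b)$-GP.
\end{Lemma}

\begin{proof}
Put
$$d=\min\{h,\ j-\ce{s}\},\qquad g=j-\ce{s}-d,\qquad z=2s+3d+g.$$
Then $0\leq g<u$. Since $g=0$ or $d=h$, condition \eqref{eq:star} holds. We have $h<s+3d$: this is clear if $d=h$, and otherwise $h<j=d+\ce{s}$. Moreover, $s+h+u-z=h+j-2d>0$. Hence $z$ satisfies \eqref{eq:z}. Substituting the values of $u$ and $g$ gives $z-u+g=\fl{s}+d$.

Apply Construction \ref{con} to $J_d\subset K_g\subset V$ and use the path
$$a^*\pc s+d+g\lk{s+2d}z\pc\fl{s}+d-|K_g|\lk{|K_g|}\fl{s}+d\pc0.$$
The first two pieces come from Lemma \ref{lem:pieces}. The ends of the last piece have positions $\fl{s}+2d$ and $d$ in $J_d$, so it exists by Lemma \ref{lem:pairs}(2) and (H).
\end{proof}

\begin{Lemma}\label{lem:C}
Assume {\rm(H)}. If $h<j<\ce{s}$, then there exists an $(n;a,b)$-GP.
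\end{Lemma}

\begin{proof}
Here $j\geq1$, $s\geq2j+1$ and $j<u$. We always take $d=0$ and $g\in\{0,j\}$, so \eqref{eq:star} holds and there is a piece $a^*\pc s+g$ on $K_g\setminus J_0$. In Cases 1 and 2 the innermost interval is $[1,s-2]$, and the piece on $J_0\setminus[1,s-2]$ is the edge $\{0,s-1\}$.

\smallskip
{\em Case 1: $\ce{s}=2j+1$.} Then $u=s-1\geq4j$. Take $g=j$ if $j\geq2$, and $g=0$ if $j=1$. Since $h+2g+2\leq3j+1\leq u$, the number $z=s+u-g-1$ satisfies \eqref{eq:z}. Apply Construction \ref{con} to $[1,s-2]\subset J_0\subset K_g\subset V$ and use
$$a^*\pc s+g\lk{s-2}g+2\pc u-g-1\lk{s}z\pc s-1-|K_g|\lk{|K_g|}s-1\pc0.$$
The third piece comes from Lemma \ref{lem:pieces}(2). Put $r=s-2\geq3$, so that $\fl{r}=s-2j-2$. The ends of the second piece have positions $g+1$ and $s-g-3$ in $[1,s-2]$. Their sum is $r\leq3(r-1)/2$. Their difference $s-2g-4$ equals $\fl{r}>0$ if $j=1$, and equals $\fl{r}-2\geq2j-3>0$ if $j\geq2$. So they form an $r$-admissible pair, and (H) applies.

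\smallskip
{\em Case 2: $\ep=0$, $s=2j+1$ and $h=j-1$.} Then $u=3j$ and $(n;a,b)=(10j+1;3j,4j)$. For $j=1$, take the permutation
$$(3,7,2,5,6,8,1,9,0,10,4).$$
For $j\geq2$, apply Construction \ref{con} to
$$[1,2j-1]\subset J_0=[0,2j]\subset K_0=[-j,3j]\subset V=[-4j,6j]$$
and use
$$-j\pc2j+1\lk{2j-1}2\pc j+1\lk{4j+1}-3j\pc4j+1\lk{2j+1}2j\pc0.$$
The third piece comes from Lemma \ref{lem:pieces}(2) with $z=4j+1$. The ends of the second piece have positions $1$ and $j$. This pair is $(2j-1)$-admissible because $j+1\leq3(j-1)$, so (H) applies.

\smallskip
{\em Case 3: neither of the above.} Take $g=j$ and $z=|K_j|=s+2h+2j+2-\ep$. Clearly $z>s+h+j$, and
$$s+h+u-z=\fl{s}-h-2+\ep.$$
As $\fl{s}\geq j\geq h+1$, this number is negative only if $\ep=0$ and $\fl{s}=j=h+1$, which is Case 2. Hence \eqref{eq:z} holds. Apply Construction \ref{con} to $[1,s-1]\subset J_0\subset K_j\subset V$ and use
$$a^*\pc s+j\lk{s-1}j+1\pc s+j-u\lk{s}j-u\pc z\lk{|K_j|}0,$$
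where the last vertex is the one-vertex layer $J_0\setminus[1,s-1]$. The third piece comes from Lemma \ref{lem:pieces}(2). The ends of the second piece have positions $j$ and $\ce{s}-1-j$ in $[1,s-1]$. These are nonnegative and have sum $\fl{(s-1)}$, and they are distinct since we are not in Case 1. Lemma \ref{lem:pairs}(1) and (H) complete the proof.
\end{proof}

For example, $(n;a,b)=(10;6,3)$ has $(\ep,s,h,u,j)=(1,3,0,3,1)$ and belongs to Case 3. The four pieces are $(3,-1,4)$, $(2,1)$, $(-2,5,-3,6)$ and $(0)$. Adding $3$ to each vertex gives the graceful permutation $(6,2,7,5,4,1,8,0,9,3)$.

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Lemma \ref{lem:nec} gives the necessity. For the sufficiency we use induction on $n$. The only $1$-admissible pair is $(0,0)$, and $(0)$ is a $(1;0,0)$-GP. For $n\geq2$, define $s$, $h$ and $j$ as above. One of Lemmas \ref{lem:A}, \ref{lem:B} and \ref{lem:C} then applies.
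\end{proof}

\section{Applications}\label{sec:app}

In this section every displayed path or cycle is an instance of Construction \ref{con} for the stated chain of intervals. Its layer paths come from Lemma \ref{lem:layer}, and its innermost piece comes from Theorem \ref{thm:main}.

\subsection{Graceful cycles with a prescribed missing label}

A {\em graceful $m$-cycle} is an $m$-cycle $\Gamma$ with vertices in $[0,m]$ and $\Delta\Gamma=[1,m]$. Rosa \cite{Rosa} proved that one exists if and only if $m\equiv0,3\pmod 4$. Exactly one element $x$ of $[0,m]$ is not a vertex of $\Gamma$; it is called the {\em missing label}. It is known that $m/4\leq x\leq3m/4$ (cf. \cite{AK,BHM}). We show that, with one exception, every value in this range occurs.

\begin{Theorem}\label{thm:cycle}
Let $m\geq3$. There exists a graceful $m$-cycle with missing label $x$ if and only if $m\equiv0,3\pmod 4$, $m/4\leq x\leq3m/4$ and $(m,x)\neq(4,2)$.
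\end{Theorem}

\begin{proof}
The first two conditions follow from Lemma \ref{lem:nec} with $n=m+1$ and $a=b=x$. A graceful $4$-cycle missing $2$ would contain $\{0,4\}$ and $\{1,3\}$, and then its other two edges would have equal lengths.

For the sufficiency, we may assume by reflection that $x\leq m/2$. Put $s=m+1-2x\geq1$. Since $\fl{(m+1)}=\fl{s}+x$ is even and $4x\geq m$, we have $x=\fl{s}+2j$ for some $j\geq0$. Let $V=[-x,s-1+x]$. It suffices to find a cycle on $V\setminus\{0\}$ with edge lengths $[1,m]$. In each chain below, $\{0\}$ is a one-vertex layer that is incident with no link.

\smallskip
{\em Case 1: $s=1$.} Then $m=4j$ and $x=2j$, so $j\geq2$. Use $\{1\}\subset[0,1]\subset[1-j,j-1]\subset V$ and
$$1\lk{2}-1\pc1-j\lk{1}-j\pc2j\lk{2j-1}1.$$

{\em Case 2: $s=2$.} Then $x=2j+1$. If $j=0$, take the triangle on $\{-1,1,2\}$. If $j\geq1$, use $\{1\}\subset[0,1]\subset[-j,j+1]\subset V$ and
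$$1\lk{2}-1\pc j+1\lk{1}j+2\pc-2j-1\lk{2j+2}1.$$

{\em Case 3: $s\geq3$ and $j\geq\ce{s}$.} Put $t=j-\ce{s}+1$. Use $[1,s-2]\subset[0,s-2]\subset[-t,s-1+t]\subset V$ and
$$1\lk{s-2}s-1\pc s-1+t\lk{s-1}2s-2+t\pc\fl{s}-s-2t\lk{s+2t}\fl{s}\pc1.$$
The outermost layer has parts of size $x-t=s+j-1$, so its right part contains $2s-2+t$, and Lemma \ref{lem:layer}(1) gives the stated other end. The ends of the innermost piece have positions $\fl{(s-2)}$ and $0$, so Lemma \ref{lem:pairs}(1) applies.

\smallskip
{\em Case 4: $s\geq3$, $j<\ce{s}$ and $\ce{s}\neq2j+1$.} Use $[1,s-1]\subset[0,s-1]\subset V$ and
$$j+1\lk{s-1}s+j\pc j-x\lk{s}s+j-x\pc j+1.$$
The layer path exists since $j<x$. The ends of the innermost piece have positions $\ce{s}-1-j$ and $j$, so Lemma \ref{lem:pairs}(1) applies.

\smallskip
{\em Case 5: $s\geq3$ and $\ce{s}=2j+1$.} Then $s\geq5$ and $x=s-1>2j$. Use $[1,s-2]\subset[0,s-2]\subset V$ and
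$$j+1\lk{s-2}s-1+j\pc s-1+x-j\lk{s-1}x-j\pc j+1.$$
The ends of the layer path are distinct and symmetric in $[s-1,s-1+x]$. With $r=s-2\geq3$, the ends of the innermost piece have positions $r-j$ and $j$. Their sum is $r$ and their difference is $\fl{r}$, so they form an $r$-admissible pair.
\end{proof}

\subsection{Sequencings of dihedral groups}

A {\em sequencing} of a finite group $G$ is an ordering $g_1,\ldots,g_{|G|-1}$ of its non-identity elements whose partial products $1,g_1,g_1g_2,\ldots$ are distinct. Let
$$D_{2m}=\langle\rho,\tau:\rho^m=\tau^2=1,\ \tau\rho=\rho^{-1}\tau\rangle.$$
Ollis \cite{Ollis} studied whether every set of $2m-2$ non-identity elements of $D_{2m}$ has an ordering with distinct partial products. He showed that it does when $m>4$ is even or prime, and obtained partial results for odd composite $m$. His approach for odd $m$ is to delete the first term of a sequencing, which requires sequencings with a prescribed first term. We use his formulation of a construction of Isbell.

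\begin{Lemma}\label{lem:Isbell}{\rm\cite{Isbell}, \cite[Section 4]{Ollis}}
Let $m=4\ell+1$, and let $(a_1,\ldots,a_{2\ell})$ be a graceful permutation with $a_{2\ell}=\ell$. Then $D_{2m}$ has a sequencing with first term $\rho^{a_2-a_1}$ and last term $\rho^{a_1-a_2}$, in which the $m$ involutions occur consecutively.
\end{Lemma}

\begin{Lemma}\label{lem:first}
Let $m=4\ell+1\geq13$, and let $d<m$ be a positive divisor of $m$. There exists a graceful permutation $(a_1,\ldots,a_{2\ell})$ with $a_{2\ell}=\ell$ and $\gcd(a_2-a_1,m)=d$.
\end{Lemma}

\begin{proof}
By translation and reflection, it suffices to find a graceful path on an interval of size $2\ell$ that starts with an edge of suitable length and ends at one of the two middle elements.

First let $d=1$. For $\ell=3$ and $4$, take $(0,5,1,4,2,3)$ and $(0,7,1,6,2,5,3,4)$. For odd $\ell\geq5$, put $t=(\ell-3)/2$, and use $\{1\}\subset[0,1]\subset[-t,t+1]\subset[1-\ell,\ell]$ and
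$$0\lk{2}2\pc-t\lk{1}-t-1\pc\ell\lk{\ell-1}1.$$
For even $\ell\geq6$, put $t=\ell/2-3$, and use $[0,1]\subset[0,2]\subset[-t,t+3]\subset[2-\ell,\ell+1]$ and
$$0\pc1\lk{2}3\pc t+3\lk{3}t+6\pc4-\ell\lk{\ell-2}2.$$
The first edges of these two paths have lengths $2$ and $1$, respectively.

Now let $d\geq3$ and $m=qd$, where $q\geq3$ is odd. Put $k=\ell-(d+1)/2=((q-2)d-3)/4\geq0$. The interval $V=[-k,d+k]$ has size $2\ell$, and it has the same middle elements $(d\pm1)/2$ as $I=[1,d-1]$.

If $q\in\{3,5\}$, put $w=k+1$, and use $I\subset[0,d-1]\subset V$ and
$$0\lk{d}d\pc d+k\lk{d-1}w\pc y,$$
where $y$ is chosen below. For $q=3$ we have $d\equiv3\pmod 4$ and $w=(d+1)/4$. For $q=5$ we have $d\equiv1\pmod 4$ and $w=(3d+1)/4$.

If $q\geq7$, then $k\geq d$. Choose $w\in\{d-2,d-1\}$ with $w\equiv k+1\pmod 2$, except that we take $w=1$ when $d=5$ and $k$ is even. In that exceptional case $q\geq9$ and $k\geq8$. Then $t=(k+w+1)/2-d$ satisfies $0\leq t\leq k-d$. With $K=[-t,d+t]$, use $I\subset[0,d-1]\subset K\subset V$ and
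$$0\lk{d}d\pc d+t\lk{d-1}2d-1+t\pc w-|K|\lk{|K|}w\pc y.$$

In all cases $w\in I$, and $w$ is not a middle element when $d\equiv1\pmod 4$. Put $r=d-1$, and let $y$ be the middle element with $w-y\equiv r/2\pmod 2$. Then $0<|w-y|\leq r/2$. The positions of $w$ and $y$ in $I$ have sum in $[r/2-1,3r/2-1]$, and hence in $[r/2,3r/2-2]$ by parity. So Theorem \ref{thm:main} provides the piece $w\pc y$.
\end{proof}

\begin{Theorem}\label{thm:dihedral}
Let $m\equiv1\pmod 4$ and $m\geq13$. Every non-identity element of $D_{2m}$ is the first term of a sequencing. Consequently, every set of $2m-2$ non-identity elements of $D_{2m}$ has an ordering with distinct partial products.
\end{Theorem}

\begin{proof}
Since $m$ is odd, any two elements of $D_{2m}$ of the same order are related by an automorphism. Thus Lemmas \ref{lem:Isbell} and \ref{lem:first} deal with all non-identity powers of $\rho$, and it remains to find one sequencing that starts with an involution.

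For this we use two standard operations (cf. \cite{Bailey} and \cite[Section 4]{Ollis}). Take a sequencing $g_1,\ldots,g_{2m-1}$ from Lemma \ref{lem:Isbell}. The product of its terms is an involution, say $g_i$, where $1<i<2m-1$. Reading the partial products cyclically shows that
$$g_{i+1},\ldots,g_{2m-1},g_i,g_1,\ldots,g_{i-1}$$
is a sequencing. Reversing it and inverting each term gives a sequencing that starts with $g_{i-1}^{-1}$. At least one of $g_{i-1}$ and $g_{i+1}$ is an involution, because the involutions were consecutive. This proves the first assertion. The second follows by deleting the first term.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Theorem \ref{thm:main} shows that parity and the sum of the edge lengths give the only restrictions on two distinct ends of a graceful permutation. Apart from three small permutations listed explicitly, each step of the recursion uses one shorter graceful permutation and at most three layer paths.

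Lemma \ref{lem:first} controls the first difference only in the cases needed for Lemma \ref{lem:Isbell}. It would be useful to determine all triples $(a_1,a_2,a_n)$ that occur in graceful permutations of order $n$. Theorem \ref{thm:dihedral} also leaves the case $m\equiv3\pmod 4$ untouched. There, Isbell's constructions require both ends to be fixed while the first difference varies, and for $m\equiv3\pmod 8$ they use paths on an interval with one element removed (see \cite[Section 4]{Ollis}).

\end{document}
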